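\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\ns}{NS}
\DeclareMathOperator{\wcc}{wCC}

\newcommand{\chang}{\twoheadrightarrow}
\newcommand{\rest}{\restriction}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
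\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{question*}{Question}

\title{Weak saturation at $\omega_2$ from strong cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the weak Chang's Conjecture $\wcc(\omega_2,\cof(\omega_1))$ is consistent relative to uncountably many strong cardinals, and so is weaker than one Woodin cardinal. The previous upper bound, due to Eskew, was a $(+2)$-subcompact cardinal. Our model satisfies GCH and the stronger statement that $\ns_{\omega_2}\rest\cof(\omega_1)$ is weakly presaturated.
\end{abstract}

\maketitle

\section{Introduction}

How much large cardinal strength lies behind the weak saturation properties of $\omega_2$? Donder and Koepke \cite{dk} showed that the weak Chang's Conjecture at $\omega_1$ needs less than an $\omega_1$-Erd\H{o}s cardinal, while at $\omega_2$ it implies that $0^\dagger$ exists. The upper bounds for $\wcc(\omega_2,\cof(\omega_1))$ have been of a different order. For decades this principle was available only through Kunen's method \cite{kunen}, which starts from at least an almost-huge cardinal (see \cite{foreman}). Eskew \cite[\S6]{eskew} lowered the bound to GCH plus a $(+2)$-subcompact cardinal, by applying Neeman's forcing \cite{neeman} to a model of $(\omega_4,\omega_3)\chang(\omega_2,\omega_1)$ from \cite{eh}. We know of no better bound in the literature. That hypothesis is still a fragment of supercompactness, far above Woodin cardinals.

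We show that not even one Woodin cardinal is needed. Theorem~\ref{main} says that \emph{if it is consistent that there are uncountably many strong cardinals, then it is consistent with GCH that $\ns_{\omega_2}\rest\cof(\omega_1)$ is weakly presaturated.} The conclusion is also stronger than that of \cite[\S6]{eskew}: it gives $\wcc(\omega_2,A)$ for every stationary $A\subseteq\omega_2\cap\cof(\omega_1)$. Under GCH, the restriction to $\cof(\omega_1)$ cannot be removed. We do not determine the exact consistency strength.

The task is to end-extend a countably closed elementary submodel of size $\omega_1$ to another such model whose ordinals have arbitrarily large order-type below $\omega_2$. A measurable cardinal lets us add one ordinal at a time, but countable closure is lost after $\omega$ steps. We therefore do not build a chain. Instead, we take $\omega_1$ unrelated extensions of a model and use a Prikry-type forcing to produce a single extension that is at least as long as each of them. This operation uses up one strong cardinal. Since there is no infinite descending sequence of ordinals, it will follow that the lengths of the extensions were unbounded to begin with.

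Several ingredients are borrowed. The factors of our forcing are the one-step extender-based forcings of Gitik and Magidor (see \cite{gm} and \cite[\S2]{handbook}). The idea of identifying conditions whose types agree to increasing finite depths is due to Gitik \cite{hidden}, who also studied its effect on elementary submodels. Mitchell \cite{mitchell} used it to add countable sequences to iterated ultrapowers. The preparatory forcing is that of Gitik and Shelah \cite{gs}, and the final collapsing argument is modeled on the treatment of $\ns_{\omega_1}$ in \cite[\S5]{eskew}. The new steps are Lemma~\ref{merge} and its use in Theorem~\ref{long}.

In \S\ref{sec:weak}, we recall the principles and reduce them to the existence of long substructures. In \S\ref{sec:prep}, we prepare the strong cardinals. We define the Prikry-type forcing in \S\ref{sec:gitik} and use it to extend models in \S\ref{sec:models}. The consistency proof is completed in \S\ref{sec:main}.

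The reader should know the basic theory of forcing, including complete Boolean algebras, and of strong cardinals. Stronger conditions are smaller. We write $\ot(x)$ for the order-type of $x$, ${}^dX$ for the set of functions from $d$ to $X$, and $\cof(\mu)$ for the class of ordinals of cofinality $\mu$. A subset of a poset is \emph{open} if it is closed downward. If $O$ is open, $O^\perp$ is the set of conditions with no extension in $O$, and $O$ is \emph{regular} if $O=O^{\perp\perp}$.

\section{Weak saturation and long substructures}
\label{sec:weak}

For $0<\alpha<\omega_3$, fix a surjection $\sigma_\alpha:\omega_2\to\alpha$. The $\alpha^{th}$ \emph{canonical function} is given by $\psi_\alpha(\delta)=\ot(\sigma_\alpha[\delta])$. Modulo clubs, it does not depend on $\sigma_\alpha$. For stationary $S\subseteq\omega_2$, the ideal $\ns_{\omega_2}\rest S$ is \emph{weakly presaturated} if for all stationary $A\subseteq S$ and all $f:\omega_2\to\omega_2$, there is $\alpha$ such that $\{\delta\in A: f(\delta)<\psi_\alpha(\delta)\}$ is stationary. Equivalently, its generic ultrapower embeddings send $\omega_2^V$ to $\omega_3^V$.

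For $A\subseteq\omega_2$, the principle $\wcc(\omega_2,A)$ asserts that every $F:\omega_3^{<\omega}\to\omega_3$ admits some $\delta\in A$ with the following property: for each $\beta<\omega_2$, some $z\subseteq\omega_3$ closed under $F$ has $z\cap\omega_2=\delta$ and $\ot(z)>\beta$. By \cite[\S2]{eskew}, $\ns_{\omega_2}\rest S$ is weakly presaturated if and only if $\wcc(\omega_2,A)$ holds for all stationary $A\subseteq S$. We will use the following form of one direction.

\begin{lemma}
\label{criterion}
Suppose $A\subseteq\omega_2$ is a set of limit ordinals and $f:\omega_2\to\omega_2$. Suppose that for each $F:\omega_3^{<\omega}\to\omega_3$ there is $z\subseteq\omega_3$ closed under $F$ with $z\cap\omega_2\in A$ and $\ot(z)>f(z\cap\omega_2)+1$. Then $\{\delta\in A:f(\delta)<\psi_\alpha(\delta)\}$ is stationary for some $\alpha$.
\end{lemma}

\begin{proof}
Otherwise, choose clubs $D_\alpha$ such that $\psi_\alpha\leq f$ on $A\cap D_\alpha$. Let $F(0,\alpha,\xi)=\sigma_\alpha(\xi)$, $F(1,\alpha,\gamma)=\min\sigma_\alpha^{-1}[\{\gamma\}]$, and $F(2,\alpha,\xi)=\min(D_\alpha\setminus\xi)$ whenever these make sense. Take $z$ as in the hypothesis, let $\delta=z\cap\omega_2$, and pick $\alpha\in z$ with $\ot(z\cap\alpha)=f(\delta)+1$. Closure under $F$ gives $\sigma_\alpha[\delta]=z\cap\alpha$ and $\delta\in D_\alpha$. So $\psi_\alpha(\delta)>f(\delta)$ at a point of $A\cap D_\alpha$, a contradiction.
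\end{proof}

A well-known counting argument explains why we work on $\cof(\omega_1)$.

\begin{prop}
If GCH holds, then $\wcc(\omega_2,\cof(\omega))$ fails.
\end{prop}

\begin{proof}
Fix a bijection $e:\omega_2\to H_{\omega_2}$ and $\delta<\omega_2$ of countable cofinality. Suppose $M\prec\la H_{\omega_3},\in,e\ra$ and $M\cap\omega_2=\delta$. If $\alpha\in M\cap[\omega_2,\omega_3)$, then $M$ contains a well-order $R$ of $\omega_2$ of type $\alpha$. The order $R\cap\delta^2$ has type $\ot(M\cap\alpha)$ and is a countable union of members of $e[\delta]$. There are only $\omega_1$ such unions. Hence $\ot(M\cap\omega_3)$ has a bound below $\omega_2$ that depends only on $\delta$.
\end{proof}

\section{Indestructible systems of measures}
\label{sec:prep}

A forcing of \emph{Prikry type} is a poset $\la\bQ,\leq\ra$ with a second partial order ${\leq^*}\subseteq{\leq}$, called \emph{direct extension}, such that for every statement $\varphi$, each condition has a direct extension deciding $\varphi$. Equivalently, for every regular open $O$, each condition has a direct extension in $O\cup O^\perp$. The forcing is \emph{$\nu$-weakly closed} if all $\leq^*$-descending sequences of length ${<}\nu$ have $\leq^*$-lower bounds. A $\kappa^+$-weakly closed forcing of Prikry type adds no subsets of $\kappa$, and any name for a member of a given ground model set of size $\kappa$ can be decided by a direct extension. Such forcings are closed under two-step iteration.

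We need only the following consequence of strongness.

\begin{definition*}
Let $\theta<\lambda$, with $\theta$ inaccessible. A \emph{$(\theta,\lambda)$-system} is a sequence $\la E_x: x\in[\lambda]^{<\theta}\ra$ such that:
\begin{enumerate}
\item $E_x$ is a $\theta$-complete ultrafilter on the set of increasing maps from $x$ to $\theta$.
\item If $x\subseteq y$, then $E_x$ is the image of $E_y$ under $e\mapsto e\rest x$.
\end{enumerate}
An increasing sequence of inaccessible cardinals $\la\theta_i:i<\omega_1\ra$ with supremum $\lambda$ is \emph{prepared} if for each $i$, every $\theta_i^+$-weakly closed forcing of Prikry type, including the trivial one, forces that there is a $(\theta_i,\lambda)$-system.
\end{definition*}

We quote two standard tools. The first is the Laver function for a strong cardinal.

\begin{fact}[Gitik--Shelah \cite{gs}]
\label{laver}
If $\kappa$ is strong, there is $\ell:\kappa\to V_\kappa$ such that for every set $x$ and ordinal $\xi$, there is an elementary $j:V\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\xi$, $V_\xi\subseteq M$, ${}^\kappa M\subseteq M$, and $j(\ell)(\kappa)=x$.
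\end{fact}

As usual, the closure of $M$ is arranged by using the derived extender with seeds in $V_{\zeta+1}$ for a large $\zeta$.

The second tool is Gitik's iteration of Prikry-type forcings. Its conditions have Easton support. An extension of $p$ must be forced to be direct at all but finitely many coordinates in the support of $p$, and it is direct if there are no exceptions.

\begin{fact}[{Gitik \cite[\S1]{changing}; see also \cite[\S6]{handbook}}]
\label{iteration}
Let $\la\bR_\alpha,\dot\bQ_\alpha\ra$ be such an iteration. Suppose that at each nontrivial stage $\alpha$, the cardinal $\alpha$ is inaccessible, $\bR_\beta\in V_\alpha$ for all $\beta<\alpha$, and $\dot\bQ_\alpha$ is forced to be $\alpha^+$-weakly closed and of Prikry type.
\begin{enumerate}
\item For $\alpha<\beta$, $\bR_\beta$ factors as $\bR_\alpha*\dot\bR_{\alpha,\beta}$. The second factor is forced to be of Prikry type and $\nu$-weakly closed, where $\nu$ is the first nontrivial stage ${\geq}\alpha$.
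\item If $\alpha$ is Mahlo and $\bR_\beta\in V_\alpha$ for all $\beta<\alpha$, then $\bR_\alpha\subseteq V_\alpha$ and $\bR_\alpha$ is $\alpha$-c.c.
\end{enumerate}
\end{fact}

The next lemma is a weak version of the indestructibility theorem of \cite{gs}, for many cardinals at once (compare \cite{apter}). We give the argument in the form that we need.

\begin{lemma}
\label{prep}
Suppose GCH holds and $\la\theta_i:i<\omega_1\ra$ is an increasing sequence of strong cardinals. Then the sequence is prepared in some forcing extension with no new subsets of $\omega_1$.
\end{lemma}

\begin{proof}
Let $\lambda=\sup_i\theta_i$, and let $\ell_i$ be given by Fact~\ref{laver} for $\theta_i$. For $\alpha<\lambda$, put $\ell(\alpha)=\ell_i(\alpha)$, where $i$ is least with $\alpha<\theta_i$. Define an iteration $\bR_\lambda$ as follows. Suppose $\alpha$ is inaccessible and not one of the $\theta_i$, $\ell[\alpha]\subseteq V_\alpha$, and $\ell(\alpha)=\la\dot\bQ,\xi\ra$, where $\dot\bQ$ is an $\bR_\alpha$-name for an $\alpha^+$-weakly closed forcing of Prikry type. Then let $\dot\bQ_\alpha=\dot\bQ$. All other stages are trivial. By Fact~\ref{iteration}, $\bR_\lambda$ adds no subsets of $\omega_1$.

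Fix $\kappa=\theta_i$ and an $\bR_\lambda$-name $\dot\bQ$ for a $\kappa^+$-weakly closed forcing of Prikry type. Then $\dot\bS=\dot\bR_{\kappa,\lambda}*\dot\bQ$ is an $\bR_\kappa$-name for a forcing of the same kind. Let $G*K\subseteq\bR_\kappa*\dot\bS$ be generic. We must find a $(\kappa,\lambda)$-system in $V[G*K]$. Note that $\kappa$ is inaccessible in $V[G]$, and $K$ adds no subsets of $\kappa$.

Choose $\xi$ much larger than $\lambda$ and the rank of $\dot\bS$. Take $j:V\to M$ as in Fact~\ref{laver} for this $\xi$, with $j(\ell_i)(\kappa)=\la\dot\bS,\xi\ra$. In $M$, $j(\bR_\kappa)$ factors as $\bR_\kappa*\dot\bS*\dot\bT$, where $\dot\bT$ is forced to be of Prikry type and $\nu$-weakly closed for some $\nu>\xi$ that is inaccessible in $M$. Let $Z$ be the set of increasing sequences in ${}^{<\kappa}\lambda$. It is the same in $V[G*K]$ and $M[G*K]$, and it has size ${<}\nu$ in the latter.

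Since $2^\kappa=\kappa^+$, there is a list of $\bR_\kappa$-names $\la\dot A_\alpha:\alpha<\kappa^+\ra$ that is forced to enumerate all subsets of ${}^{<\kappa}\kappa$. In $V$, recursively choose $\bR_\kappa*\dot\bS$-names $\dot r_\alpha\in M$, for $\alpha<\kappa^+$, that are forced to form a $\leq^*$-descending sequence in $\dot\bT$. Arrange that $\dot r_{\alpha+1}$ is forced to decide ``$z\in j(\dot A_\alpha)$'' for every $z\in\dot Z$. This is possible by the Prikry property and weak closure. At limit stages, we also use ${}^\kappa M\subseteq M$.

In $V[G*K]$, for $z\in Z$ of length $\gamma$, let
\[
W_z=\{\dot A_\alpha^G: \dot A_\alpha^G\subseteq{}^\gamma\kappa\text{ and } r_{\alpha+1}\Vdash z\in j(\dot A_\alpha)\}.
\]
Since $j$ fixes each member of $G$, whatever a member of $G$ forces about some names is also forced about their images under $j$. Moreover, any ${<}\kappa$ of the $r_\alpha$ have a lower bound among the $r_\alpha$. So membership in $W_z$ is independent of the choice of name, and since $\lambda<j(\kappa)$, $W_z$ is an ultrafilter concentrating on increasing sequences. It is $\kappa$-complete, because every sequence of ${<}\kappa$ subsets of ${}^\gamma\kappa$ lies in $V[G]$ and $j$ fixes its length. Any increasing $h:\gamma'\to\gamma$ has an $\bR_\kappa$-name in $V_\kappa$, which $j$ fixes. So $W_{z\circ h}$ is the image of $W_z$ under $e\mapsto e\circ h$. Identifying each $x\in[\lambda]^{<\kappa}$ with its increasing enumeration, we obtain a $(\kappa,\lambda)$-system.
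\end{proof}

\section{Modified Gitik forcing}
\label{sec:gitik}

In this section, we fix a prepared sequence $\la\theta_i:i<\omega_1\ra$ with supremum $\lambda$ and an ordinal $m<\omega_1$. Let $\kappa=\theta_m$, and let $I$ be the interval $(m,\omega_1)$. For each $i\in I$, fix a $(\theta_i,\lambda)$-system $E^i$.

An \emph{$i$-assignment} is a function $a:d\to\lambda$, where $d\in[\theta_i^+]^{<\theta_i}$. Let $U_i(a)$ be the image of $E^i_{\ran a}$ under $e\mapsto e\circ a$. This is a $\theta_i$-complete ultrafilter on ${}^d\theta_i$. If $a\subseteq b$, then $U_i(a)$ is the image of $U_i(b)$ under restriction. Also, $U_i(a)$-almost every $x$ satisfies
\begin{equation}
\label{pattern}
a(\alpha)<a(\beta)\ \Rightarrow\ x(\alpha)<x(\beta)\qquad\text{for all }\alpha,\beta\in d.
\end{equation}
Suppressing the index $i$, we define the \emph{types} of an $i$-assignment by
\begin{align*}
\tp_0(a)&=U_i(a),\\
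\tp_{k+1}(a)&=\la\tp_k(a),\{\tp_k(b): b\supseteq a\text{ is an $i$-assignment}\}\ra,\\
\tp(a)&=\la\tp_k(a):k<\omega\ra.
\end{align*}
Note that $\tp_k(a)$ determines $\dom a$ and the earlier types, and that $\tp(a)$ has rank at most $\theta_i^++\omega$. Since there are few types, they can all be realized within a small set.

\begin{lemma}
\label{small}
There is $X_i\in[\lambda]^{<\theta_{i+1}}$ with the following property. If $a\subseteq b$ are $i$-assignments and $\ran a\subseteq X_i$, then there is $b':\dom b\to X_i$ such that $a\subseteq b'$ and $\tp(b'\rest d)=\tp(b\rest d)$ for all $d\subseteq\dom b$.
\end{lemma}

\begin{proof}
Call $\la\tp(b\rest d):d\subseteq\dom b\ra$ the \emph{profile} of $b$. There are fewer than $\theta_{i+1}$ profiles. If $Y\in[\lambda]^{<\theta_{i+1}}$, there are also fewer than $\theta_{i+1}$ assignments into $Y$. So we can enlarge $Y$ to $Y'\in[\lambda]^{<\theta_{i+1}}$ such that for each assignment $a$ into $Y$, every profile of an extension of $a$ is the profile of an extension of $a$ into $Y'$. Starting with $\emptyset$, repeat this $\theta_i$ times, taking unions at limits, and let $X_i$ be the result. As $\theta_i$ is regular, any assignment into $X_i$ maps into an earlier stage.
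\end{proof}

Fix such sets $X_i$. Let $\bC_i$ be the set of partial functions from $\theta_i^+$ to $\theta_i$ of size at most $\theta_i$. The poset $\bP_i$ consists of the members of $\bC_i$, together with all triples $\la f,a,A\ra$ such that:
\begin{enumerate}
\item $f\in\bC_i$.
\item $a$ is an $i$-assignment into $X_i$, and $\dom a\cap\dom f=\emptyset$.
\item $A\in U_i(a)$.
\end{enumerate}
On $\bC_i$, both $\leq$ and $\leq^*$ are reverse inclusion. The two orders also agree on triples, where $\la g,b,B\ra\leq^*\la f,a,A\ra$ when $g\supseteq f$, $b\supseteq a$, and $x\rest\dom a\in A$ for all $x\in B$. The only non-direct extensions are given by
\[
g\leq\la f,a,A\ra\iff g\supseteq f\cup x\text{ for some }x\in A,
\]
for $g\in\bC_i$. This last relation does not depend on the values of $a$.

A descending sequence of triples $\la f_\xi,a_\xi,A_\xi\ra$ of length ${<}\theta_i$ has a \emph{canonical lower bound} $\la f,a,A\ra$. Here $f$ and $a$ are the unions, and $A$ is the set of $x\in{}^{\dom a}\theta_i$ with $x\rest\dom a_\xi\in A_\xi$ for all $\xi$. Thus $\bP_i$ is $\theta_i$-weakly closed. Also, $|\bP_i|<\theta_{i+1}$.

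For an interval $J\subseteq I$, let $\bP_J$ be the set of $p\in\prod_{i\in J}\bP_i$ such that
\[
s(p)=\{i\in J:p_i\in\bC_i\}
\]
is finite. Both orders are defined coordinatewise. Let $\bP=\bP_I$. Clearly $\bP_J$ is $\theta_{\min J}$-weakly closed, so $\bP$ is $\kappa^+$-weakly closed. Since $i$ is countable, $|\bP_{(m,i)}|<\theta_i$.

\begin{lemma}
\label{prikry}
$\bP$ is of Prikry type.
\end{lemma}

\begin{proof}
We first treat a single $\bP_i$. Let $\la f,a,A\ra$ and a statement $\varphi$ be given. We have $|A|\leq\theta_i$, and $\bC_i$ is dense in $\bP_i$ and closed under increasing unions of length $\theta_i$. Dealing with one $x\in A$ at a time, we find $g\supseteq f$ in $\bC_i$, with domain disjoint from $\dom a$, such that $g\cup x$ decides $\varphi$ for all $x\in A$. The decision is constant on some $B\subseteq A$ in $U_i(a)$. Then $\la g,a,B\ra$ decides $\varphi$.

Now we show by induction on $\zeta\in(m,\omega_1]$ that $\bP_{(m,\zeta)}$ is of Prikry type. The case $\zeta=m+1$ is trivial. Fix a statement $\varphi$.

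Suppose $\zeta=i+1$ with $i\in I$, and let $\la r,u\ra\in\bP_{(m,i)}\times\bP_i$. For each $r'\in\bP_{(m,i)}$, the sets $\{v:\la r',v\ra\Vdash\varphi\}$ and $\{v:\la r',v\ra\Vdash\neg\varphi\}$ are regular open in $\bP_i$. There are fewer than $\theta_i$ of these sets, so some $u'\leq^*u$ lies in $O\cup O^\perp$ for each such $O$. Hence if $\la r',v\ra$ decides $\varphi$ for some $v\leq u'$, then so does $\la r',u'\ra$. It follows that
\[
W^+=\{r':\la r',u'\ra\Vdash\varphi\}\quad\text{and}\quad W^-=\{r':\la r',u'\ra\Vdash\neg\varphi\}
\]
are disjoint regular open sets with dense union. So $W^-=(W^+)^\perp$, and by induction, $r$ has a direct extension in one of them.

Suppose $\zeta$ is a limit ordinal and $p\in\bP_{(m,\zeta)}$. For $i\in(m,\zeta)$, write $p_{<i}$ and $p_{\geq i}$ for the two parts of $p$. There is $p'\leq^*p$ such that for all $i\in(m,\zeta)$ and $r\in\bP_{(m,i)}$:
\begin{center}
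if $r\cup q$ decides $\varphi$ for some $q\leq^*p'_{\geq i}$, then $r\cup p'_{\geq i}$ decides $\varphi$.
\end{center}
Indeed, we can arrange this for one $i$ because $|\bP_{(m,i)}|<\theta_i$ and $\bP_{[i,\zeta)}$ is $\theta_i$-weakly closed. It persists under direct extension, so we can treat the $i$ in turn.

Let $W_i^+$ and $W_i^-$ be the sets of $r\in\bP_{(m,i)}$ such that $r\cup p'_{\geq i}$ forces $\varphi$ and $\neg\varphi$, respectively. They are regular open. By induction and weak closure, there is $p''\leq^*p'$ such that $p''_{<i}\in W\cup W^\perp$ for all $i$ and all $W\in\{W_i^+,W_i^-\}$. Take $q\leq p''$ deciding $\varphi$, say $q\Vdash\varphi$, and take $i\in(m,\zeta)$ with $s(q)\subseteq i$. Then $q_{\geq i}\leq^*p'_{\geq i}$, so $q_{<i}\in W_i^+$. Therefore $p''_{<i}\in W_i^+$, and $p''\Vdash\varphi$.
\end{proof}

We will force with a part of $\bP$ that cannot distinguish assignments with similar types. For $p\in\bP$ and $i\notin s(p)$, write $p_i=\la f^p_i,a^p_i,A^p_i\ra$. Put $p\sim q$ when:
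\begin{enumerate}
\item $s(p)=s(q)$, and $p_i=q_i$ for $i\in s(p)$.
\item For $i\notin s(p)$, we have $f_i^p=f_i^q$, $A_i^p=A_i^q$, and $U_i(a_i^p)=U_i(a_i^q)$.
\item $a_i^p=a_i^q$ for all but countably many $i$.
\item For each $k<\omega$, $\tp_k(a_i^p)=\tp_k(a_i^q)$ for all but finitely many $i$.
\end{enumerate}
This is an equivalence relation.

\begin{lemma}
\label{backforth}
If $p\sim q$ and $p'\leq p$, then there are $p''\leq p'$ and $q''\leq q$ with $p''\sim q''$.
\end{lemma}

\begin{proof}
Let $D=\{i:p_i\neq q_i\}$, and fix an injection $n:D\to\omega$. For $i\in D$, let $k_i$ be the largest $k\leq n(i)$ with $\tp_k(a_i^p)=\tp_k(a_i^q)$. The map $i\mapsto k_i$ is finite-to-one. Choose $p''\leq p'$ such that $s(p'')$ contains every $i\in D$ with $k_i=0$.

If $i\notin D$ or $i\in s(p'')$, let $q''_i=p''_i$. This extends $q_i$, since non-direct extension ignores the values of assignments. Otherwise, $k_i>0$ and $p''_i$ is a triple $\la g,b,B\ra$ with $b\supseteq a_i^p$. By the definition of types, there is $b'\supseteq a_i^q$ with $\tp_{k_i-1}(b')=\tp_{k_i-1}(b)$. By Lemma~\ref{small}, we may assume $\ran b'\subseteq X_i$. Let $q''_i=\la g,b',B\ra$. Then $q''\leq q$ and $p''\sim q''$.
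\end{proof}

Let $\bB$ be the collection of regular open subsets of $\bP$ that are closed under $\sim$. A generic $G\subseteq\bP$ yields functions $t_i:\theta_i^+\to\theta_i$, where $t_i=\bigcup\{p_i:p\in G\text{ and }i\in s(p)\}$.

\begin{lemma}
\label{quotient}
$\bB$ is a complete subalgebra of the regular open algebra of $\bP$, and each $t_i$ has a $\bB$-name. Moreover, $\bB$ is equivalent to a $\kappa^+$-weakly closed forcing of Prikry type. Hence it adds no subsets of $\kappa$ and forces that there is a $(\kappa,\lambda)$-system.
\end{lemma}

\begin{proof}
By Lemma~\ref{backforth}, if $O$ is open and closed under $\sim$, then so is $O^\perp$. Thus $\bB$ is closed under complements. It is closed under arbitrary meets, since these are intersections. The Boolean value of ``$\dot t_i(\alpha)=\xi$'' is $O^{\perp\perp}$, where $O=\{p:i\in s(p)\text{ and }p_i(\alpha)=\xi\}$. This set is open and closed under $\sim$, so the value is in $\bB$.

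For $p\in\bP$, let $[p]$ be the least member of $\bB$ containing $p$. Define a partial order on $\bP$ by putting $p\preceq q$ when either $p\leq q$, or both $[p]\subseteq[q]$ and $s(p)\supsetneq s(q)$. The map $p\mapsto[p]$ is order-preserving from $\la\bP,\preceq\ra$ onto a dense subset of $\bB\setminus\{\emptyset\}$. It also preserves incompatibility: if $[p]\cap[q]\neq\emptyset$, then it contains some $r$ with $s(r)\supsetneq s(p)\cup s(q)$, and $r\preceq p,q$. So $\la\bP,\preceq\ra$ is equivalent to $\bB$.

By Lemma~\ref{prikry}, for every $O\in\bB$ and $p\in\bP$, there is $q\leq^*p$ with $[q]\subseteq O$ or $[q]\subseteq O^\perp$. Therefore $\la\bP,\preceq,\leq^*\ra$ is of Prikry type. It is $\kappa^+$-weakly closed because $\leq^*$ is unchanged.
\end{proof}

\section{End-extending countably closed models}
\label{sec:models}

In this section, we assume CH and fix a prepared sequence $\vec\theta=\la\theta_i:i<\omega_1\ra$ with supremum $\lambda$. Let $\chi=|V_{\lambda+\omega}|^+$. Call $N$ \emph{suitable} if $N\prec H_\chi$, $\vec\theta\in N$, $|N|=\omega_1$, and ${}^\omega N\subseteq N$. A suitable model contains all countable ordinals, and hence every $\theta_i$. For suitable $N$ and $N'$, write
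\[
N\sqsubseteq_iN'\iff N\subseteq N'\text{ and }N'\cap V_{\theta_i}=N\cap V_{\theta_i}.
\]
If $\bQ\in N$ and $G\subseteq\bQ$ is generic, then $N[G]$ is the set of values of the $\bQ$-names in $N$. Recall that $N[G]\prec H_\chi^{V[G]}$.

The next lemma is the heart of the proof. We build a condition whose $i^{th}$ assignment runs through the ordinals of a given extension $N_i$ of $N$. The approximations to this condition need not be in $N$, but each is equivalent to a condition that is.

\begin{lemma}
\label{merge}
Let $N$ be suitable and $m<\omega_1$. Let $\kappa,I,\bP,\bB$ be as in \S\ref{sec:gitik}, defined from parameters $\la E^i,X_i:i\in I\ra\in N$. Suppose $N\sqsubseteq_{i+1}N_i$ for each $i\in I$. Then some condition in $\bB$ forces:
\begin{enumerate}
\item\label{same} $N[\dot G]\cap V_\kappa\subseteq N$.
\item\label{longer} $\ot(N[\dot G]\cap\lambda)\geq\ot(N_i\cap\lambda)$ for all $i\in I$.
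\end{enumerate}
\end{lemma}

\begin{proof}
Let $\la\tau_\xi:\xi<\omega_1\ra$ list the $\bB$-names in $N$ that are forced to denote members of $V_\kappa$. Every member of $N[G]\cap V_\kappa$ will be the value of one of these. For $i\in I$, let $\gamma_i:\omega_1\to N_i\cap\lambda$ take each value cofinally often.

A \emph{precondition} is defined like a member $u$ of $\bP$ with $s(u)=\emptyset$, except that the $i^{th}$ assignment need not map into $X_i$. The order $\leq^*$ and canonical lower bounds make sense for preconditions. We build a $\leq^*$-descending sequence of preconditions $\la u^\xi:\xi\leq\omega_1\ra$, with $u^\xi_i=\la f_i^\xi,a_i^\xi,A_i^\xi\ra$, such that for all countable $\xi$:
\begin{enumerate}
\item[(a)] $u_i^\xi\in N_i$ for all $i\in I$.
\item[(b)] $\la u_i^\xi:i\in I\setminus\xi\ra\in N$, and $\ran a_i^\xi\subseteq X_i$ for $i\in I\setminus\xi$.
\end{enumerate}
Let $u^0$ be the trivial condition. At limits, take canonical lower bounds. This preserves (a) and (b), since the models are countably closed. Given $u^\xi$, we obtain $u^{\xi+1}$ in three steps.

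\emph{Deciding $\tau_\xi$ inside $N$.} For $i\in I\cap\xi$, the objects $f_i^\xi$, $A_i^\xi$, and $\tp(a_i^\xi)$ belong to $N_i\cap V_{\theta_{i+1}}$, and thus to $N$. By Lemma~\ref{small} and elementarity, there is an assignment $c_i\in N$ into $X_i$ with $\tp(c_i)=\tp(a_i^\xi)$. Replace $a_i^\xi$ by $c_i$ in $u^\xi$ for each of these countably many $i$. By (b) and countable closure, the result is in $\bP\cap N$. It has a direct extension $q^\xi\in N$ forcing $\tau_\xi=\check z_\xi$, for some $z_\xi\in N$. Write $q^\xi_i=\la g_i,c_i',B_i\ra$.

\emph{Returning to the $N_i$.} Fix an injection $n:I\cap\xi\to\omega$. For $i\in I\cap\xi$, we have $c_i\subseteq c_i'$ and $\tp_{n(i)+1}(a_i^\xi)=\tp_{n(i)+1}(c_i)$. So there is $b_i^\xi\supseteq a_i^\xi$ with
\begin{equation}
\label{match}
\tp_{n(i)}(b_i^\xi)=\tp_{n(i)}(c_i').
\end{equation}
Since $a_i^\xi,c_i'\in N_i$, we can take $b_i^\xi\in N_i$. For $i\in I\setminus\xi$, let $b_i^\xi=c_i'$. Then $v^\xi=\la\la g_i,b_i^\xi,B_i\ra:i\in I\ra$ is a precondition, and $v^\xi\leq^*u^\xi$.

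\emph{Adding ordinals.} For $i\in I\cap\xi$, the set $\dom g_i\cup\dom b_i^\xi$ is in $N$ and has size at most $\theta_i$. Pick $\alpha\in N\cap\theta_i^+$ outside it, and let $a_i^{\xi+1}=b_i^\xi\cup\{\la\alpha,\gamma_i(\xi)\ra\}$. Let $f_i^{\xi+1}=g_i$, and let $A_i^{\xi+1}$ be the preimage of $B_i$ under restriction. For $i\in I\setminus\xi$, let $u_i^{\xi+1}=q_i^\xi$. Then $u^{\xi+1}\leq^*v^\xi$, and (a) and (b) hold at $\xi+1$.

This completes the recursion. Write $u_i^{\omega_1}=\la f_i,a_i,A_i\ra$. We now turn $u^{\omega_1}$ into a condition. The assignment $a_i$ extends $b_i^i$, which maps into $X_i$. By Lemma~\ref{small}, there is $a_i^*:\dom a_i\to X_i$ such that
\begin{equation}
\label{star}
b_i^i\subseteq a_i^*,\quad\text{and}\quad\tp(a_i^*\rest d)=\tp(a_i\rest d)\text{ for all }d\subseteq\dom a_i.
\end{equation}
In particular, $U_i(a_i^*)=U_i(a_i)$. Let $A_i^*$ be the set of $x\in A_i$ that satisfy \eqref{pattern} with respect to $a_i$. Then $p^*=\la\la f_i,a_i^*,A_i^*\ra:i\in I\ra$ is in $\bP$. We show that $[p^*]$ is the desired condition.

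Fix $\xi<\omega_1$. Let $r$ be the result of replacing each $b_i^\xi$ in $v^\xi$ by $a_i^*\rest\dom b_i^\xi$. Then $r\in\bP$ and $p^*\leq^*r$. If $i\geq\xi$, then $b_i^\xi\subseteq b_i^i\subseteq a_i^*$, so $r_i=q_i^\xi$. If $i<\xi$, then $r_i$ and $q_i^\xi$ differ only in their assignments, and these have the same $n(i)$-type by \eqref{match} and \eqref{star}. Here $n$ is the injection chosen at stage $\xi$. Hence $r\sim q^\xi$. The Boolean value of ``$\tau_\xi=\check z_\xi$'' is in $\bB$ and contains $q^\xi$. So it contains $r$, and therefore $p^*$. This proves (\ref{same}).

Fix $i\in I$. For each $\gamma\in N_i\cap\lambda$, the third step provides $\alpha_\gamma\in N$ with $a_i(\alpha_\gamma)=\gamma$. Since $p^*$ forces $\dot t_i\rest\dom a_i\in A_i^*$, and $\dot t_i$ is a $\bB$-name, $[p^*]$ also forces this. Thus it forces that $\gamma\mapsto t_i(\alpha_\gamma)$ is increasing. As $\dot t_i\in N$, this map takes values in $N[G]\cap\theta_i$. This proves (\ref{longer}).
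\end{proof}

The system on $\kappa$ in the generic extension lets us copy the resulting model back into $V$.

\begin{lemma}
\label{reflect}
Let $N$ be suitable, $\kappa=\theta_m$, and $0<\beta<\omega_2$. Suppose $\bQ\in N$ adds no subsets of $\kappa$ and forces that there is a $(\kappa,\lambda)$-system. Suppose some condition forces that $N[\dot G]\cap V_\kappa\subseteq N$ and $\ot(N[\dot G]\cap\lambda)\geq\beta$. Then in $V$ there is a suitable $N^*\supseteq N$ such that $\ot(N^*\cap\kappa)\geq\beta$ and $N^*\cap V_\eta=N\cap V_\eta$ for all $\eta\in N\cap\kappa$.
\end{lemma}

\begin{proof}
Let $G$ be generic below the given condition, and work in $V[G]$. There are no new functions from $\omega$ to $\omega_1$, so every countable sequence of names from $N$ is in $N$. Thus $N[G]$ is countably closed. By elementarity, it contains a $(\kappa,\lambda)$-system $E$. Fix an increasing $\pi:\beta\to N[G]\cap\lambda$.

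Suppose $w\in{}^\omega\beta$, $\eta\in N\cap\kappa$, and $g:{}^\omega\kappa\to V_\eta$ is in $N$. By $\kappa$-completeness, $g(e\circ\pi\circ w)$ takes a single value $z_{g,w}$ for $E_{\ran(\pi\circ w)}$-almost all $e$. Since $\pi\circ w\in N[G]$, we have $z_{g,w}\in N[G]\cap V_\kappa\subseteq N$. There are only $\omega_1$ pairs $\la g,w\ra$. By the coherence of $E$ and the completeness of $E_{\ran\pi}$, one increasing $e:\ran\pi\to\kappa$ yields these values for all pairs. Put $h=e\circ\pi$. Then $h:\beta\to\kappa$ is increasing, and
\begin{equation}
\label{hull}
g(h\circ w)\in N\quad\text{for all such $g$ and $w$.}
\end{equation}
Since $\bQ$ adds no subsets of $\kappa$, $h\in V$.

Back in $V$, let
\[
N^*=\{g(h\circ w): g\in N\text{ is a function on }{}^\omega\kappa\text{ and }w\in{}^\omega\beta\}.
\]
This set includes $N\cup\ran h$, and it has size $\omega_1$ by CH. Given members $g_n(h\circ w_n)$ for $n<\omega$, interleave the $w_n$ into one sequence $w$. As $\la g_n:n<\omega\ra\in N$, there is $g\in N$ with $g(h\circ w)=\la g_n(h\circ w_n):n<\omega\ra$. So $N^*$ is countably closed. For each formula $\varphi$ and each function $g\in N$ on ${}^\omega\kappa$, $N$ contains a function that chooses some $y$ with $H_\chi\models\varphi(y,g(x))$, for every $x\in{}^\omega\kappa$ for which there is one. So $N^*\prec H_\chi$ by the Tarski--Vaught criterion.

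Finally, suppose $\eta\in N\cap\kappa$ and $g(h\circ w)\in V_\eta$. Changing the values of $g$ outside $V_\eta$ to $\emptyset$, we may assume that $g$ maps into $V_\eta$. Then $g(h\circ w)\in N$ by \eqref{hull}.
\end{proof}

\begin{theorem}
\label{long}
For every suitable $N$ and every $\beta<\omega_2$, there is a suitable $N^*\supseteq N$ such that $\ot(N^*\cap\theta_0)\geq\beta$ and $N^*\cap V_\eta=N\cap V_\eta$ for all $\eta\in N\cap\theta_0$.
\end{theorem}

\begin{proof}
For $i<\omega_1$, let
\[
\rho_i=\sup\{\ot(N'\cap\lambda):N\sqsubseteq_iN'\}.
\]
Then $\omega_1\leq\rho_i\leq\omega_2$, and $\rho_i\geq\rho_k$ when $i\leq k$. So there are $i_0$ and $\rho$ such that $\rho_i=\rho$ for all $i\geq i_0$. We claim that $\rho=\omega_2$.

Suppose not. Let $m=i_0+1$, $\kappa=\theta_m$, and $I=(m,\omega_1)$. Enumerate the ordinals below $\rho$ as $\la\beta_i:i\in I\ra$. Since $\beta_i<\rho_{i+1}$, there is $N_i$ such that $N\sqsubseteq_{i+1}N_i$ and $\ot(N_i\cap\lambda)>\beta_i$. By elementarity, we can choose the parameters of \S\ref{sec:gitik} in $N$. By Lemma~\ref{merge}, some condition in $\bB$ forces that $N[\dot G]\cap V_\kappa\subseteq N$ and $\ot(N[\dot G]\cap\lambda)\geq\rho$.

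Lemmas~\ref{quotient} and~\ref{reflect} now give $N'$ such that $N\sqsubseteq_{i_0}N'$ and $\ot(N'\cap\kappa)\geq\rho$. But $\kappa\in N'$, so $\ot(N'\cap\lambda)>\rho=\rho_{i_0}$. This contradiction proves the claim.

It follows that $\rho_0=\omega_2$. Take $N'$ such that $N\sqsubseteq_0N'$ and $\ot(N'\cap\lambda)>\beta$. Applying Lemma~\ref{reflect} to $N'$, with $m=0$ and the trivial forcing, yields the required $N^*$.
\end{proof}

\section{$\wcc(\omega_2,\cof(\omega_1))$ from strong cardinals}
\label{sec:main}

Because Theorem~\ref{long} applies to every suitable model, the L\'evy collapse suffices for the last step.

\begin{theorem}
\label{collapse}
Suppose CH holds and $\la\theta_i:i<\omega_1\ra$ is prepared. Then $\col(\omega_2,{<}\theta_0)$ forces that $\ns_{\omega_2}\rest\cof(\omega_1)$ is weakly presaturated.
\end{theorem}

\begin{proof}
Let $\kappa=\theta_0$ and $\bL=\col(\omega_2,{<}\kappa)$, and let $G\subseteq\bL$ be generic. The poset $\bL$ is $\kappa$-c.c., adds no $\omega_1$-sequences of members of $V$, and makes $\kappa=\omega_3$. In $V[G]$, let $A\subseteq\omega_2\cap\cof(\omega_1)$ be stationary, and let $f:\omega_2\to\omega_2$ and $F:\kappa^{<\omega}\to\kappa$. We will find $z$ as in Lemma~\ref{criterion}. Let $\dot F\in H_\chi^V$ be a name for $F$ that is forced to be a function from $\kappa^{<\omega}$ to $\kappa$.

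For $\eta<\kappa$, factor $\bL$ as $\bL_\eta\times\bL^\eta$, where $\bL_\eta=\col(\omega_2,{<}\eta)$, and let $G_\eta=G\cap\bL_\eta$. Choose $\eta\in(\omega_2,\kappa)$ with $A,f\in V[G_\eta]$. Work in $V[G_\eta]$, and let $u_0\in\bL^\eta$ be arbitrary. It suffices to find $u\leq u_0$ forcing that the desired $z$ exists.

Using CH, build a continuous increasing chain $\la M_\xi:\xi<\omega_2\ra$ of elementary submodels of $\la H_\chi^V,\in,G_\eta\ra$ of size $\omega_1$. Arrange that $\vec\theta,\eta,\dot F,u_0\in M_0$, $\xi\subseteq M_\xi$, and ${}^\omega M_\xi\subseteq M_{\xi+1}$. Since $A$ is stationary, there is $\delta\in A$ with $M_\delta\cap\omega_2=\delta$. Let $N=M_\delta$. Then $N\in V$, and $N$ is suitable because $\cf(\delta)=\omega_1$. By elementarity, $G_\eta$ meets $D\cap N$ for every dense $D\subseteq\bL_\eta$ in $N$.

Apply Theorem~\ref{long} in $V$ to get a suitable $N^*\supseteq N$ such that
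\[
\ot(N^*\cap\kappa)>f(\delta)+1\quad\text{and}\quad N^*\cap V_{\eta+\omega}=N\cap V_{\eta+\omega}.
\]
Let $z=N^*\cap\kappa$. Then $z\cap\omega_2=\delta$, and $N^*$ contains the same subsets of $\bL_\eta$ as $N$.

Enumerate $z^{<\omega}$ as $\la w_\xi:\xi<\omega_1\ra$. We continue $u_0$ to a descending sequence $\la u_\xi:\xi<\omega_1\ra$ in $\bL^\eta\cap N^*$, taking unions at limits. Given $u_\xi$, let $D$ be the set of $c\in\bL_\eta$ such that $\la c,v\ra$ decides $\dot F(w_\xi)$ for some $v\leq u_\xi$. This set is dense and belongs to $N^*$, hence to $N$. Pick $c\in D\cap G_\eta\cap N$. By elementarity, there is $u_{\xi+1}\leq u_\xi$ in $N^*$ such that $\la c,u_{\xi+1}\ra$ decides $\dot F(w_\xi)$, and the value decided is in $z$. Thus $u=\bigcup_{\xi<\omega_1}u_\xi$ forces over $V[G_\eta]$ that $z$ is closed under $F$.
\end{proof}

\begin{theorem}
\label{main}
If ZFC is consistent with the existence of uncountably many strong cardinals, then ZFC is consistent with
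\[
\mathrm{GCH}\ +\ \text{``$\ns_{\omega_2}\rest\cof(\omega_1)$ is weakly presaturated.''}
\]
In such a model, $\wcc(\omega_2,A)$ holds for every stationary $A\subseteq\omega_2\cap\cof(\omega_1)$.
\end{theorem}

\begin{proof}
The standard iteration forcing GCH preserves $\omega_1$ and all strong cardinals, so we may assume GCH. Force as in Lemma~\ref{prep}, which preserves CH, and then as in Theorem~\ref{collapse}. In the resulting model, the ideal is weakly presaturated and $2^{\omega_n}=\omega_{n+1}$ for $n\leq2$. Let $X\subseteq\omega_3$ code $H_{\omega_3}$. Then $L[X]$ satisfies GCH and has the same $H_{\omega_3}$. Weak presaturation of $\ns_{\omega_2}\rest\cof(\omega_1)$ is first-order over $H_{\omega_3}$, so it holds in $L[X]$.
\end{proof}

\begin{corollary}
If ZFC is consistent with uncountably many strong cardinals, then ZFC $+$ GCH $+$ $\wcc(\omega_2,\cof(\omega_1))$ does not prove that there is an inner model with a Woodin cardinal.
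\end{corollary}

\begin{proof}
Let $T$ be ZFC plus the existence of uncountably many strong cardinals. If $\delta$ is Woodin, then $V_\delta\models T$. So if the corollary failed, the theory in its conclusion would prove $\mathrm{Con}(T)$. The construction in Theorem~\ref{main} does not change arithmetic truth, so $T$ would prove its own consistency.
\end{proof}

A gap remains between Theorem~\ref{main} and the lower bound of \cite{dk}. We used uncountably many strong cardinals because the ordinal $\rho$ in Theorem~\ref{long} might have cofinality $\omega_1$. The argument is also specific to $\omega_2$: in Lemma~\ref{merge}, the depths $n(i)$ can tend to infinity only because just countably many coordinates have left $N$ at any stage.

\begin{question*}
What is the exact consistency strength of $\wcc(\omega_2,\cof(\omega_1))$? In particular, is one strong cardinal enough?
\end{question*}

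\end{document}
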